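# Polarization in $B\to VV$ Decays at Complete Twist-3 Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The QCD penguin annihilation amplitude invoked to explain $f_L(B\to\phi K^*)\approx 50\%$ begins at twist-3, but has been known only in the Wandzura–Wilczek approximation. We obtain its complete ${\cal O}(\alpha_s)$ twist-3 form for longitudinal and negative helicity, including quark–antiquark–gluon states and light quark masses. The three-particle terms raise the coefficient of the transverse double logarithm by 30–40%, and are as large as the known amplitude at the default endpoint cutoff. Creating an $s\bar s$ pair adds a *triple* logarithm that violates $SU(3)_F$. We also complete the negative-helicity form factor terms of the tree graphs, the current–current penguin loops and the $b\to sg$ dipole operator. The tree-level correction is exactly zero. The transverse dipole amplitude, previously reported to vanish at ${\cal O}(\alpha_s)$, does not. Endpoint divergences remain, so $f_L$ is still not predicted.

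## 1 Introduction: three ways to flip a helicity

A left-handed weak current favors longitudinal vector mesons. Each unit of helicity that the weak vertex does not supply costs a power of $1/m_b$. The $\bar B$ helicity amplitudes therefore scale as $\bar{\cal A}^0:\bar{\cal A}^-:\bar{\cal A}^+\sim 1:1/m_b:1/m_b^2$.

Kagan [1] found that QCD factorization [2] can nevertheless accommodate $f_L(\phi K^*)\approx 50\%$. The mechanism is the factorizable penguin annihilation amplitude

$$A_3^{f,h}\propto\langle V_1^hV_2^h|\bar s(1+\gamma_5)q|0\rangle ,$$

which is enhanced by two endpoint logarithms for both $h=0$ and $h=-$. Beneke, Rohrer and Yang confirmed his calculation [3]. The size and flavor dependence of such nonleptonic amplitudes are still at issue in current analyses of the data [4].

The missing unit of helicity can come from transverse momentum, from a collinear gluon, or from a quark mass. All three enter at twist-3, with the same power of $\alpha_s$. The calculations in [1,3,5,6] keep only the first, through the Wandzura–Wilczek (WW) relations. In [1] the gluon terms were expected to be of order 20%, and those of the dipole operator were stated to vanish.

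Yang [6] wrote the two-particle annihilation graphs for general distribution amplitudes. He also remarked that a transverse dipole amplitude needs an extra gluon. Arnesen, Rothstein and Stewart [7] computed a different three-particle annihilation effect, in which the spectator emits the gluon. It cannot produce transverse mesons. Li and Mishima [8] examined the flavor-singlet dipole topology, which is suppressed by $G$-parity. To our knowledge, the three-particle and mass kernels in our main results, (10), (11) and (14), have not been given before.

## 2 QCD factorization at twist-3

We use light-cone collinear factorization [9]. Three-particle states enter heavy-to-light form factors in a similar way [10]. Operators and amplitudes are normalized as in [1], and distribution amplitudes as in Ball and Jones [11], who build on [12].

Let $V_2$ and $V_1$ have momenta $p$ and $r$, light-like to our accuracy, in units where $2p\cdot r=1$. Partons 1, 2, 3 are the quark, antiquark and gluon of $V_2$. Their momentum fractions are $\alpha_i$, or $u$ and $\bar u=1-u$ when there is no gluon. Partons 4, 5 are the quark and antiquark of $V_1$, with fractions $v,\bar v$. We write ${\cal D}\alpha=d^3\alpha\,\delta(1-\sum\alpha_i)$, $\hat k=k_\mu\gamma^\mu$, and

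$$\hat p=|p\rangle[p|+|p]\langle p|,\qquad \langle pr\rangle=[rp]=1,\qquad \langle a|\gamma^\mu|b]\langle c|\gamma_\mu|d]=2\langle ac\rangle[db]. \tag{1}$$

Angle spinors describe outgoing fermions of negative helicity. The transverse plane is spanned by

$$\hat e_-=|p\rangle[r|+|r]\langle p|,\qquad \hat e_+=|r\rangle[p|+|p]\langle r|,\qquad e_+\!\cdot e_-=-\tfrac12 .$$

*Distribution amplitudes*

Work in the gauge $r\cdot A=0$, with $\Pi=i\partial+gA$. Give the antiquark of $V_2$ momentum $\bar up+\kappa e$, and represent the collinear gluon by $gA^\mu=a\,e^\mu\exp(i\alpha_3p\cdot x)$. Twist-3 accuracy means first order in $\kappa$, $a$ and the quark masses.

Angular momentum fixes $e$. A pair with helicities $(-,+)$ forms an $h=-$ meson with $e=e_-$. A $(-,-)$ pair forms an $h=0$ meson with $e=e_+$. The spinors are

$$\begin{aligned}h=-:&\quad\langle1|=\langle p|,&&|2]=|p]+\beta_2|r],\\ h=0:&\quad\langle1|=\langle p|+\beta_1\langle r|,&&|2\rangle=|p\rangle+\beta_2|r\rangle .\end{aligned}\tag{2}$$

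The Dirac equation gives $\bar u\beta_2=\kappa-a$ and $u\beta_1=a-\kappa$, plus mass terms involving the opposite helicity. Taking the meson matrix element replaces $\kappa\to W(u)$, $-a\to T^h(\alpha)$ and $\beta_i\to{\cal B}_i(u)$, so that

$$\begin{aligned}\bar u\,{\cal B}_2&=W+\int{\cal D}\alpha\,T^h\,\delta(u-\alpha_1)+M_2,\\ u\,{\cal B}_1&=-W-\int{\cal D}\alpha\,T^h\,\delta(\bar u-\alpha_2)+M_1,\end{aligned}\tag{3}$$

where $M_i$ are the mass terms. In the notation of [11],

$$\begin{aligned}h=-:&\quad\Phi_b\equiv{\cal B}_2=\phi_3^\perp-\tfrac14\psi_3^{\perp\prime},&&T^-=\frac{\tilde\Phi_3^\parallel+\Phi_3^\parallel}{\alpha_3},&&M_2=\nu\,\phi_\perp,\\ h=0:&\quad\Phi_v\equiv{\cal B}_2-{\cal B}_1=-\tfrac12\psi_3^{\parallel\prime},&&T^0=\frac{\Phi_3^\perp}{2\alpha_3},&&M_i=\nu_i\,\phi_\parallel .\end{aligned}\tag{4}$$

Here $\nu=m_2f_V^\perp/(m_Vf_V)$ and $\nu_i=m_if_V/(2m_Vf_V^\perp)$, with $m_i$ the mass of parton $i$. In the WW approximation $\Phi_b$ and $\Phi_v$ reduce to the functions of the same name in [1].

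To establish (4), note that $a$ is a field strength divided by $\alpha_3$. Thus $\alpha_3T^h$ is a constant linear combination of the standard three-particle amplitudes, and only the constants need to be fixed. For $h=0$ we have ${\cal B}_1+{\cal B}_2=\phi_3^\parallel$. Adding the two equations (3) gives

$$\phi_3^\parallel-(2u-1)\Phi_v=2(\nu_1+\nu_2)\phi_\parallel+2\frac{d}{du}\int_0^u\! d\alpha_1\int_0^{\bar u}\! d\alpha_2\,T^0 ,$$

which is Eq. (3.7) of [11] with the constants in (4).

For $h=-$, Lorentz covariance fixes the first transverse moment of the gauge-invariant quark bilinear to be $\int_0^u(\phi_\parallel-\Phi_b)$. This is the coefficient of $\partial/\partial k_\perp$ in the standard projector [5,10]. In our gauge the same moment equals $W+\int_0^ud\alpha_1\int_0^{\bar u}d\alpha_2\,T^-/\alpha_3$, where the second term comes from the Wilson line. Eliminating $W$ from (3) and differentiating, we find

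$$\Phi_b(u)=\int_0^u\frac{dx}{\bar x}\,\big[\phi_\parallel+\nu\phi_\perp'+R'\big](x),\qquad R=\int{\cal D}\alpha\,T^-\Big[\delta(u-\alpha_1)-\frac{\theta(\alpha_1<u<\bar\alpha_2)}{\alpha_3}\Big]. \tag{5}$$

The $G$-parity even conformal expansions are

$$T^-=360\,\alpha_1\alpha_2\alpha_3\big[\zeta+\omega(\alpha_1-\alpha_2)+\tfrac12\tilde\omega(7\alpha_3-3)\big],\qquad T^0=180\,\omega^\perp\alpha_1\alpha_2\alpha_3(\alpha_1-\alpha_2). \tag{6}$$

With $w=2\omega-\tilde\omega$, they give $R=u\bar u^2[30\zeta(2-5u)-15w(1-6u+7u^2)]$. For $\phi_{\parallel,\perp}=6u\bar u$, in terms of Legendre polynomials ${\cal P}_n(2u-1)$,

$$\begin{aligned}\Phi_b&=3u^2+10\zeta({\cal P}_2+{\cal P}_3)+\tfrac{15}{8}w({\cal P}_3+{\cal P}_4)+\nu(12u+6\ln\bar u),\\ \Phi_v&=3{\cal P}_1+5\omega^\perp{\cal P}_3+\nu_2(3+6u+6\ln\bar u)-\nu_1(3+6\bar u+6\ln u).\end{aligned}\tag{7}$$

The first line, computed from (5), agrees with the expansions of $\phi_3^\perp$ and $\psi_3^\perp$ in [11]. The $\zeta$, $\omega$ and $\nu$ terms fix the constants in (4), and the $\tilde\omega$ term is a check. The second line follows from Eq. (3.16) of [11].

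*Emission of the collinear gluon*

Emission from legs 1 and 2 is already contained in the $\beta_i$. On an internal quark line it replaces $S(K)=\hat K/K^2$ by $-S\,a\hat e\,S$. Applying the same insertion to legs 4 and 5 gives, for $e=e_-$,

$$\langle4|=\langle r|+\frac av\langle p|,\qquad |5\rangle=|r\rangle-\frac a{\bar v}|p\rangle ,$$

with their square spinors unchanged. For $e=e_+$, angle and square spinors exchange roles.

Each ${\cal O}(\alpha_s)$ two-particle graph below has the color trace ${\rm tr}\,t^at^a$. The extra gluon inserts one generator $t^c$ in the graph and another in the $V_2$ projector. Relative to emission from leg 2, the weight is 1 if these two are adjacent. If the insertion lies between the two $t^a$, the weight is

$$\eta=-\frac1{N_c^2-1}.$$

Emission from the hard gluon is a commutator and has weight $1-\eta$.

Let $gQ^\nu$ be the hard gluon field sourced by the current $j^\nu$ of partons 4 and 2. In background Feynman gauge it obeys $\Pi^2Q^\nu-2i[gF^{\mu\nu},Q_\mu]=j^\nu$. Since $e$ is orthogonal to $p$ and $r$, only the field-strength term radiates. For either helicity $gF^{\mu\nu}j_\mu=i\alpha_3a\,p^\nu$. Emission from the hard gluon therefore changes $Q^\nu=j^\nu/k^2$ by

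$$\delta Q^\nu=-\frac{2(1-\eta)\,a\,\alpha_3}{k^2k'^2}\,p^\nu,\qquad k^2=\alpha_2v,\quad k'^2=\bar\alpha_1v . \tag{8}$$

The gauge condition checks these signs. Including emission from legs 2 and 4, the ${\cal O}(a)$ part of $\Pi\cdot Q$ for $h=-$ is

$$a(1-\eta)\Big[\frac{1+\alpha_3/\alpha_2}{k'^2}-\frac1{k^2}\Big]=0 .$$

*Penguin annihilation*

The complete ${\cal O}(\alpha_s)$ twist-3 amplitudes are

$$A_3^{f,h}=-2\pi\alpha_s\big[\chi^hF^h+(V_2\to\bar V_1,\ V_1\to\bar V_2)\big],\qquad \chi^-=\frac{2m_{V_2}f^\perp_{V_1}}{m_bf_{V_1}},\quad \chi^0=\frac{2m_{V_2}f^\perp_{V_2}}{m_bf_{V_2}}, \tag{9}$$

$$F^-=\int dv\,\frac{\phi_\perp^{V_1}(v)}{v^2}\bigg\{\int du\,\frac{\Phi_b}{\bar u}+\int{\cal D}\alpha\,\frac{T^-}{\alpha_2}\bigg[\frac\eta{\bar v}\Big(\frac1{\bar\alpha_1}+\frac1{\bar\alpha_3}\Big)-\frac{\alpha_3}{\bar\alpha_1^2}\bigg]\bigg\}, \tag{10}$$

$$F^0=\int dv\,\frac{\phi_\parallel^{V_1}(v)}{v^2}\bigg\{\int du\,\bigg[(1+v)\frac{\Phi_v}{\bar u}+\phi_\parallel\Big(\frac{\nu_1}{\bar u}-\frac{\nu_2v}{\bar u^2}\Big)\bigg]+\int{\cal D}\alpha\,\frac{T^0}{\alpha_2}\bigg[\frac\eta{\bar\alpha_1}-\frac{\bar v\alpha_3}{\bar\alpha_1^2}\bigg]\bigg\}. \tag{11}$$

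Unlabeled distributions and mass parameters belong to $V_2$.

We first enumerate the contributions. The operator creates partons 1 and 5 with negative helicity, and the hard gluon creates 2 and 4 with opposite helicities. The four helicities sum to $-1$, so $h=0$ and $h=-$ each need exactly one more unit. Either $V_2$ supplies it and $V_1$ has twist 2, or the reverse. The second case is the charge conjugate of the first and gives the second term of (9). Mass flips on legs 4 and 5, or in the antiquark propagator, also belong to that term.

The hard gluon attaches to the quark (graph I) or to the antiquark (graph II). For $h=-$, the Fierz identity in (1) gives

$$M_{\rm I}=\frac{2\langle14\rangle[2|\hat K_{\rm I}|5\rangle}{k^2K_{\rm I}^2},\qquad M_{\rm II}=\frac{2\langle54\rangle\langle1|\hat K_{\rm II}|2]}{k^2K_{\rm II}^2}, \tag{12}$$

where $k=k_2+k_4$, $K_{\rm I}=k+k_1$ and $K_{\rm II}=k+k_5$. For $h=0$, interchange the spinor labels 2 and 4. Inserting (2) into $M=M_{\rm I}+M_{\rm II}$ yields

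$$\tfrac12M^-=\frac{\beta_2}{\bar uv^2},\qquad \tfrac12M^0=\frac{\beta_2-\beta_1}{\bar uv^2}+\frac{\kappa-\bar u\beta_1}{\bar u^2v}. \tag{13}$$

The remaining gluon attachments contribute to $M/2$ with the following coefficients of $-a$.

| Emitting line (graph) | $h=-$ | $h=0$ |
|---|---|---|
| quark propagator (I) | $\dfrac{\eta}{\alpha_2\bar\alpha_3v^2}$ | $0$ |
| antiquark propagator (II) | $0$ | $\dfrac1{\alpha_2\bar\alpha_1v}$ |
| leg 5 (I) | $\dfrac{\eta}{\alpha_2\bar\alpha_3v\bar v}$ | $0$ |
| leg 5 (II) | $\dfrac{\eta}{\alpha_2\bar\alpha_1v\bar v}$ | $0$ |
| leg 4 (II) | $\dfrac\eta{\bar\alpha_1^2v^2}$ | $\dfrac\eta{\bar\alpha_1^2v^2}$ |
| hard gluon (II) | $-\dfrac{(1-\eta)\alpha_3}{\alpha_2\bar\alpha_1^2v^2}$ | $-\dfrac{(1-\eta)\alpha_3}{\alpha_2\bar\alpha_1^2v^2}$ |

In the first row, with $K'=K+\alpha_3p$, the numerator is $[p|\hat K\hat e\hat K'|r\rangle=v$ and the denominators are $\alpha_2v$, $\bar\alpha_3v$ and $v$. In the second row, the numerator is $\langle p|\hat K'\hat e\hat K|r]=\alpha_2$ and the denominators are $\alpha_2v$, $\bar\alpha_1$ and $\alpha_2$. The next three rows are (12) with the shifted spinors. The last row is $-\langle p|\hat K_{\rm II}\,\delta\hat Q|r\rangle/\bar\alpha_1$. Every other attachment contains $\langle pp\rangle$ or $\langle rr\rangle$ and vanishes.

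For $h=-$, summing the column and adding (13) gives (10). A mass flip on the line of quark 1 cannot contribute, because a positive-helicity quark cannot form an $h=-$ meson at twist 2.

For $h=0$, we use (3) to eliminate $W$ from (13). This produces the $\Phi_v$ and $\nu_2$ terms of (11), together with $-T^0/(\bar\alpha_1^2v)$. Adding the latter to the column gives the three-particle term.

There remains the mass insertion in the propagator of graph I. A positive-helicity quark has the spinor $[p|-(m_1/u)\langle r|$. Its small component contributes $m_1/(u\bar uv^2)$ to $M_{\rm I}/2$, and this is already counted through the $M_1$ term of (3). The insertion contributes $-m_1/(\bar uv^2)$, which is $-u$ times as much. This is the $\nu_1$ term of (11).

The WW limit reproduces the integrated amplitudes of [1] and fixes the prefactor in (9). The mass terms can be checked with weakly bound mesons. For these $f^\perp=f$, $W=T^h=\Phi_v=0$, and the other distributions are delta functions. The $1/(\bar uv^2)$ terms of (9) for $h=0$ and $h=-$ are then in the ratio $\frac12(m_1-m_2):m_{V_2}$. Up to polarization phases, the same ratio follows from graph I with on-shell spin projectors, whose trace is

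$${\rm tr}\big[\hat\epsilon_2(\hat K_{\rm I}+m_1)(1+\gamma_5)\hat\epsilon_1(\hat P_{V_1}+m_{V_1})\big].$$

*Form factor terms*

We next consider the terms of $\bar{\cal A}^-$ proportional to the form factor $\zeta_\perp$. At tree level there is no correction to naive factorization. The penguin contractions of $Q_1$, $Q_2$ and $Q_{8g}$ are

$$\begin{aligned}P_4^-=\frac{\alpha_sC_F}{4\pi N_c}\bigg\{&C_1\int du\,\Phi_b\,[L-G(z,\bar u)]+\int{\cal D}\alpha\,\frac{T^-}{\alpha_2}\big[(C_1-N_c\eta\,C_2)h_0-2(1-\eta)C_1h_1\big]\\ &-2C_{8g}\bigg[\nu\int du\,\frac{\phi_\perp}{\bar u}-\int{\cal D}\alpha\,T^-\,\frac{\alpha_3}{\alpha_2}\Big(\frac1{\bar\alpha_1}-\frac\eta{\bar\alpha_3}\Big)\bigg]\bigg\}.\end{aligned}\tag{14}$$

Here $z=m_{u,c}^2/m_b^2$ and $L=\frac43\ln(m_b/\mu)+\frac23$. With $\lambda(x)=\ln(z-y\bar yx-i0)$,

$$G(z,x)=-4\int_0^1dy\,y\bar y\,\lambda(x),\qquad h_n=\int_0^1dy\,(y\bar y)^n(\lambda'-\bar\lambda),$$

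where $\lambda'=\lambda(\bar\alpha_1)$ and $\bar\lambda$ is the mean of $\lambda(x)$ over $\alpha_2<x<\bar\alpha_1$. Only the WW part of the first term of (14) appears in [1,3].

For the derivation, set $v=1$. The $b$ quark has momentum $p+r$. Its spinor is $|r\rangle+|p]$ for $h=-$ and $|p\rangle-|r]$ for $h=0$. Emitting the gluon changes the former by $-a\,\hat p\,\hat e_-(|r\rangle+|p])=a|p\rangle$.

*Tree graphs.* The $(V-A)(V\mp A)$ vertices are proportional to $\langle14\rangle[2b]$ and $\langle42\rangle[1b]$. Emission from the $b$ quark leaves $|b]$ unchanged. Emission from leg 4 turns the angle bracket into $\langle pp\rangle=0$. Both contributions vanish for either color structure, leaving the local $V_2$ current. The $(S-P)(S+P)$ vertex makes quark 4 right-handed and has no negative-helicity form factor term at this power. The tree-level correction anticipated in [1] is therefore zero.

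*Dipole operator.* Because $\Pi\cdot Q=0$, the hard gluon enters $\sigma^{\mu\nu}G_{\mu\nu}$ as $2\hat\Pi\hat Q$. The collinear gluon enters as $-2\alpha_3a\,\hat p\,\hat e_-$. With couplings removed, the two-particle graph is $-4\langle1|\hat k|2]\langle4b\rangle/k^2$.

For $h=0$ this equals $4/\bar u$, which corresponds to the known term $-2C_{8g}\int\phi_\parallel/\bar u$ [2]. The same normalization applies to $h=-$, since the tree vertex $\langle14\rangle[2b]$ equals 1 and $\beta_2$ in the two cases, and $\int\Phi_b=1$. For $h=-$ the two-particle graph vanishes because $\langle4b\rangle=\langle rr\rangle$. This is the zero found in [1].

The zero does not survive gluon emission. Four graphs contribute. The gluon can leave leg 4, the $b$ quark, or the hard gluon. It can also leave the operator itself, with the hard gluon attached to quark 1. In that order, they give

$$4a\bigg[-\frac\eta{\bar\alpha_1}+\frac\eta{\alpha_2}+\frac{(1-\eta)\alpha_3}{\alpha_2\bar\alpha_1}-\frac{\eta\,\alpha_3}{\alpha_2\bar\alpha_3}\bigg]=4a\,\frac{\alpha_3}{\alpha_2}\Big(\frac1{\bar\alpha_1}-\frac\eta{\bar\alpha_3}\Big). \tag{15}$$

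The two-gluon contact graph and the graph with the hard gluon on the $b$ line vanish, by $\langle p|\hat e_-=\langle p|\hat p=0$.

A mass flip also contributes. For a pair with two negative helicities, the spinors of partons 2 and 4 are $|p\rangle+(m_2/\bar u)|r]$ and $\langle r|-m_2[p|$. The current acquires a term $-2m_2p^\nu$, and the graph becomes $4m_2/\bar u$. Replacing $m_2\to\nu\phi_\perp$ and $-a\to T^-$ gives the second line of (14).

*Quark loop.* We need the two-gluon penguin vertex [13] in collinear kinematics. Contracting the loop with $\langle1|$ and $|b]$ leaves $[p|\,iS(x,x)|p\rangle$, where $S$ is the loop propagator in both gluon fields. We quote it in units of $-g^2/4\pi^2$ and at first drop mass-independent constants.

The bubble is $(k^2\,p\cdot Q-p\cdot k\;k\cdot Q)\int dy\,y\bar y\,\lambda(k^2)$. Its first part is $-\beta_2G/4$. At first order in $a$, the gauge condition gives $k'\cdot Q=-a(1-\eta)/\alpha_2$. The second part is therefore

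$$\frac{a(1-\eta)}{2\alpha_2}\int dy\,y\bar y\,\lambda' . \tag{16}$$

The triangles have the orderings $S\hat e_-S\hat e_+S$ and $S\hat e_+S\hat e_-S$, with color weights 1 and $\eta$. Label the loop momenta $\ell_1,\ell_2,\ell_3$ from left to right. The two numerators are

$$2p\cdot\ell_3\,(\ell_2^2-z+\ell_\perp^2),\qquad 2p\cdot\ell_2\,\ell_\perp^2,$$

with $\ell_\perp^2>0$. Feynman parametrization gives

$$\frac a{2\alpha_2}\int dy\,\big[(y^2\bar\lambda-y\lambda')+\eta\,y\bar y\,\bar\lambda\big]. \tag{17}$$

After symmetrizing in $y\leftrightarrow\bar y$, (16) and (17) sum to $-a\,[h_0-2(1-\eta)h_1]/4\alpha_2$. Their ultraviolet divergences cancel in the difference $\lambda'-\bar\lambda$. For $Q_2$ there is no bubble, and both triangles have weight $1/(2C_F)=-N_c\eta$. A loop attached only to the on-shell collinear gluon vanishes.

Finally we fix the dropped constants. As $z\to\infty$ the loop must reduce to the gauge-invariant operator $\bar s_L\gamma^\nu D^\mu G_{\mu\nu}b_L$, whose matrix element is proportional to $\beta_2$. Since $h_n\to0$ in this limit, the constants affect only $L$. This completes the derivation of (14).

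## 3 Numerical analysis

Since $T^h\propto\alpha_1\alpha_2\alpha_3$, all the ${\cal D}\alpha$ integrals converge. The $u$ and $v$ integrals in (10) and (11) do not. We follow [1,2] in setting $\int du/\bar u\to X$ and $\int du\,\ln\bar u/\bar u\to-X^2/2$, and likewise for $v$. Here $X=(1+\varrho e^{i\varphi})\ln(m_B/0.5\,{\rm GeV})$ with $\varrho\le1$.

For massless quarks and arbitrary distribution shapes, (5) and (10) imply

$$F^-=X^2\,\phi_\perp^{V_1\prime}(0)\bigg[\int du\,\frac{\phi_\parallel}{\bar u}+\int{\cal D}\alpha\,\frac{\alpha_3T^-}{\alpha_2\bar\alpha_1^2}\bigg]+{\cal O}(X). \tag{18}$$

The leading coefficient is unaffected by a shift of $X$.

For the shapes (6) and (7), the integrals follow from beta functions and $\int du\,{\cal P}_n/\bar u=X-2\sum_{j=1}^n1/j$. With $N_c=3$,

$$\begin{aligned}F^-={}&9(X-1)(2X-3)+6(X-1)\Big[20\zeta\big(X-\tfrac{13}3\big)+\tfrac{15}4w\big(X-\tfrac{59}{12}\big)\Big]\\&-\tfrac34X\big(60\zeta+15\omega-\tfrac52\tilde\omega\big)-18\nu(X-1)(X-2)^2,\end{aligned}\tag{19}$$

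$$\begin{aligned}F^0={}&9(2X-1)(X-2)+\tfrac54\omega^\perp(24X^2-121X+74)\\&-9\nu_2(X-1)(2X^2-5X+4)+3\nu_1\big[(2X-1)(\pi^2-6-3X)+6(X-1)\big].\end{aligned}\tag{20}$$

The first term of each expression is the result of [1].

At 2 GeV, the sum rules of [11] give $(\zeta,\omega,\tilde\omega)=(0.020,\,0.09,\,-0.04)$ for the $\rho$ and $(0.017,\,0.06,\,-0.022)$ for the $\phi$, with errors of 30–50%. The inputs of [3] give $\nu\approx0.07$ for the $\phi$. The bracket in (18) is $3+20\zeta+\frac{15}4w$. It rises from 3 to 4.2 for the $\rho$ and to 3.9 for the $\phi$. For these inputs, higher Fock states reinforce the double logarithm.

The separate terms of (19), from the default cutoff to the largest real one, are:

| | $X=2.4$ | $X=3.5$ | $X=4.7$ |
|---|---|---|---|
| WW | 23 | 90 | 213 |
| three-particle, $V_2=\rho$ | $-29$ | $-29$ | $-10$ |
| three-particle, $V_2=\phi$ | $-20$ | $-21$ | $-7$ |
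| quark mass, $V_2=\phi$ | 0 | $-7$ | $-34$ |

At the default cutoff the omitted terms are as large as the retained one. At the upper end the $\phi$ amplitude keeps about 80% of its WW value, and the WW value at $X=3.5$ is recovered at $X\approx3.85$. A large transverse amplitude thus remains available with $\varrho\le1$, but fitted values of $X$ will move.

The longitudinal amplitude is also sensitive. At $X=2.4$ and without masses, $F^0\approx14-98\,\omega^\perp$. The near-cancellation noted in [3] therefore depends on a three-particle coupling. These numbers illustrate the size of the terms. They depend on the cutoff convention and on truncating the conformal expansion.

*$SU(3)_F$ violation from the strange quark mass*

The only quark mass that appears explicitly in (10) is that of the pair created by the gluon. By (5) it generates a logarithm in $\Phi_b$, and hence

$$F^-=\tfrac12\,\nu\,\phi_\perp^{V_1\prime}(0)\,\phi_\perp^{V_2\prime}(1)\,X^3+{\cal O}(X^2). \tag{21}$$

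This term is negative for positive distributions with nonzero endpoint slopes. It carries one more logarithm than the suppression of $s\bar s$ creation that [1] derived from asymmetric distribution amplitudes. It is present even when they are symmetric.

The term occurs in $\phi K^*$ and $B_d\to K^{*0}\bar K^{*0}$, but not in $\rho K^*$ or $B_s\to K^{*0}\bar K^{*0}$. Relative to the WW amplitude it is $-2\nu(X-2)^2/(2X-3)$. For $K^{*0}\bar K^{*0}$, with $\nu\approx0.08$, this is $-9\%$ at $X=3.5$ and $-18\%$ at $X=4.7$. A common value of $X$ therefore does not make annihilation $U$-spin symmetric.

*Dipole operators and right-handed currents*

The dipole terms in (14) need no cutoff. Using (6), a change in $C_{8g}$ shifts the two penguin coefficients in the ratio

$$\frac{\delta P_4^-}{\delta P_4^0}=\frac{\nu\int du\,\phi_\perp/\bar u-\big(\frac{95}8\zeta+\frac{11}4\omega+\frac{15}8\tilde\omega\big)}{\int du\,\phi_\parallel/\bar u}. \tag{22}$$

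For $\rho K^*$ we have $\nu=0$. The $G$-odd parameters of [11] add to the $G$-even ones in $T^-$, giving $(\zeta,\omega,\tilde\omega)\to(0.014,\,0.077,\,-0.034)$. With the twist-2 moments of [11], the ratio is $-0.31/3.3\approx-0.1$. For $\phi K^*$ the mass and gluon terms partly cancel, giving $(0.23-0.33)/3.4\approx-0.03$. Both ratios are uncertain by about 0.03.

Searches that assign dipole effects to the longitudinal amplitude alone [1,14] thus rely on a numerical suppression, whose form factor part is given by (22).

None of the new terms contributes to $\bar{\cal A}^+$. That amplitude needs three extra units of helicity in annihilation and two in emission. The relation $\Gamma_\perp/\Gamma_\parallel=1+{\cal O}(1/m_b)$, used in [1] to test for right-handed currents, is unchanged.

## 4 Conclusion

We have removed the Wandzura–Wilczek approximation from the annihilation amplitude on which the QCD factorization account of $f_L(\phi K^*)$ rests. Equations (9)–(11) contain every twist-3 contribution to it at ${\cal O}(\alpha_s)$. With sum-rule inputs the double-logarithmic enhancement survives and its coefficient grows. The lower powers of the logarithm change substantially, and $s\bar s$ creation acquires a triple logarithm of the opposite sign.

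Among the form factor terms, the three-particle correction vanishes at tree level. The dipole operator has a nonzero, finite transverse amplitude at ${\cal O}(\alpha_s)$, from both gluon emission and the strange quark mass. This corrects the statement in [1].

These results are hard-scattering kernels, and they do not establish a factorization theorem for the full decay amplitude. We have not extended the calculation to vertex corrections, loops of $Q_{3,\dots,10}$, spectator scattering, annihilation with gluons attached to the initial state, or flavor-singlet topologies. A prediction of $f_L$ still requires control of the endpoint region represented by $X$.
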